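\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{{\mathbb C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Straightening conical Brieskorn singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Birbrair, Fernandes and
  Neumann that $x^a+y^b+z^b=0$ is metrically conical when $a<b$, by
  mapping it directly onto a straight cone. The proof works in every
  dimension.
\end{abstract}

\maketitle
\section{Introduction}
Near an isolated singular point, a complex variety is homeomorphic to
the cone on its link $M$, and one can ask whether this is also true
metrically. The singularity is \emph{metrically conical} if a
neighborhood of it is bi-Lipschitz equivalent to the cone
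$([0,1]\times M)/(\{0\}\times M)$ with metric $dt^2+t^2g$, where $g$
is a Riemannian metric on $M$. Distances are inner distances, measured
by lengths of paths.

The answer is often negative. The first complex examples are due to
Birbrair and Fernandes \cite{BF08}. With Neumann they showed that a
weighted homogeneous surface singularity can be conical only if its
two lowest weights agree \cite{BFN08}, and then proved the converse
for Brieskorn surfaces:
\begin{theorem}[\cite{BFN09}]\label{th:1}
  For positive integers $a<b$ and any
  $\alpha_0,\alpha_1,\alpha_2\in\C-\{0\}$, the surface
  $\alpha_0x^a+\alpha_1y^b+\alpha_2z^b=0$ in $\C^3$ is metrically
  conical at $0$.
\end{theorem}

Their proof makes two successive decompositions of the surface,
replaces its equation near the branch locus by an approximate one,
estimates a map on transverse slices, and joins the resulting cones
by a result of Valette \cite{valette}. A second route is the
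thick-thin decomposition of Birbrair, Neumann and Pichon, which shows
that a normal surface singularity is conical exactly when it has no
fast loops \cite[Corollary 1.8]{BNP}. Okuma used that theory to treat
Brieskorn complete intersection surfaces (see the account in
\cite{KM2}), and Kerner and Mendes \cite{KM2} gave a discriminant
criterion for fast loops. Theorem \ref{th:1} follows from these
criteria, but the construction of the conical structure then lies
inside the general theory.

We give a direct proof using only calculus and the local triviality of
proper submersions. It yields the following statement at no extra
cost; Theorem \ref{th:1} is the case
$f(y,z)=-(\alpha_1y^b+\alpha_2z^b)/\alpha_0$.
\begin{theorem}\label{th:2}
  Let $f$ be a homogeneous polynomial of degree $b$ on $\C^n$,
  $n\ge2$, with no critical point other than $0$, and let $1\le
  a<b$. Then
  $$V:=\{(x,w)\in\C\times\C^n: x^a=f(w)\}$$
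  is metrically conical at $0$.
\end{theorem}

The idea is to write down a straight cone $X$ that meets $V$ along the
boundary of a horn around the branch locus $x=0$. Outside the horn,
$V$ and $X$ are locally graphs of bounded slope over the $w$--space.
Inside it, they are graphs of bounded slope over a second common base.
On each side we slide one graph onto the other. Both slides fix the
boundary of the horn, so they fit together with no interpolation.

The horn is taken from \cite[\S2]{BFN09}: up to constants it is the
piece called $V_1$ there, and for surfaces it is a polar wedge in the
sense of \cite{BNP}. Also from \cite{BFN09} are the slope estimate
outside the horn and the idea of changing $|x|$ while keeping $\arg
x$. What we add is the cone $X$ and the matching of the two slides. No
result of those papers is used in the proof.

\section{Sliding onto a cone}
In this section we prove Theorem \ref{th:2}. If $a=1$ then $V$ is
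smooth and there is nothing to prove, so let $a\ge2$. Put
$$q:=\frac{b-1}{a-1}>1,\qquad r:=|w|,\qquad h:=r^q,\qquad
u:=\frac{f(w)}{r^{b-1}}\,,$$
with $u=0$ at $w=0$. All sets are understood to be intersected with
$\{r\le\epsilon\}$, for an $\epsilon>0$ fixed below. We write
$A\lesssim A'$ if $A$ is at most a constant times $A'$, and $A\asymp
A'$ if also $A'\lesssim A$. Inequalities between differentials are
meant almost everywhere along locally Lipschitz paths avoiding $0$,
with constants independent of the path.

The function $u$ is smooth off $0$ and homogeneous of degree $1$ for
positive scalars, so $|du|\lesssim|dw|$. The winding map $\psi(\rho
e^{i\theta}):=\rho e^{ia\theta}$ of $\C$ is homogeneous in the same
sense. It is $a$--Lipschitz, and $|d\psi|\ge|dx|$ where
$x\ne0$. Define
$$X:=\{(x,w)\in\C\times\C^n:u=\psi(x)\}\,.$$
By homogeneity $X$ is a straight cone with vertex $0$. Both $V$ and
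$X$ meet $\{w=0\}$ only in $0$. Since $r^{b-1}=h^{a-1}$, their
equations for $x,w\ne0$ are
\begin{equation}\label{eq:VX}
  V:\quad x^a=h^{a-1}u\,,\qquad\qquad X:\quad x^a=|x|^{a-1}u\,.
\end{equation}
So they meet $\{|x|=h\}$ in the same set $\Sigma$, which contains
$0$. We cut both along $\Sigma$:
\begin{align*}
  V_0&:=V\cap\{|x|\ge h\}, & X_0&:=X\cap\{|x|\ge h\},\\
  V_1&:=V\cap\{|x|\le h\}, & X_1&:=X\cap\{|x|\le h\}.
\end{align*}
Off the origin, $|u|/h$ equals $(|x|/h)^a$ on $V$ and $|x|/h$ on
$X$. Hence $|x|$ can be replaced by $|u|$ in all four definitions.

Call a homeomorphism $V_i\to X_i$ a \emph{slide} if it preserves $r$,
fixes $\Sigma$ pointwise, and changes the lengths of paths avoiding
$0$ by at most a constant factor in either direction.

\begin{lemma}\label{le:out}
  There is a slide $V_0\to X_0$.
\end{lemma}
\begin{proof}
  By \eqref{eq:VX}, a nonzero point of either set is determined by a
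  $w\ne0$ with $|u|\ge h$ and an angle $\arg x$ with $a\arg x=\arg
  u$, and every such pair occurs. The modulus $|x|$ is
  $(h^{a-1}|u|)^{1/a}$ on $V_0$ and $|u|$ on $X_0$. Match the points
  with the same $w$ and $\arg x$, and send $0$ to $0$. This
  homeomorphism preserves $r$, fixes $\Sigma$, and is smooth in both
  directions off $0$.

  On $V_0$ we have
  $$a|x|^{a-1}|dx|=|df|\lesssim h^{a-1}|dw|\le|x|^{a-1}|dw|\,,$$
  and on $X_0$ we have $|dx|\le|du|\lesssim|dw|$. So on both sets the
  length element is $\asymp|dw|$, and $w$ is preserved.
\end{proof}

For the other two pieces we use $u$ as a coordinate transverse to
$B:=f^{-1}(0)\subset\C^n$. Let $S$ be the unit sphere of $\C^n$. At a
point of $B\cap S$ the differential $df$ is onto $\C$ and vanishes on
the radial direction, so $0$ is a regular value of $f|_S$. A proper
submersion is locally trivial (Ehresmann's theorem), so for some $c>0$
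there is a diffeomorphism of the form
$$(f,p)\colon S\cap\{|f|\le c\}\longrightarrow
\{\zeta\in\C:|\zeta|\le c\}\times(B\cap S)\,.$$
Extend $p$ by $p(tw)=tp(w)$ for $t\ge0$. Then $w\mapsto(u,p)$
identifies $\{w:|u|\le cr\}$ with $\{(u,p)\in\C\times B:|u|\le
c|p|\}$. It is a diffeomorphism off $0$, and by homogeneity and
compactness
\begin{equation}\label{eq:tube}
  |p|=r\,,\qquad |dw|\asymp|du|+|dp|\,.
\end{equation}
Now fix $\epsilon$ with $\epsilon^{q-1}\le c$, so that $h\le cr$. This
is where we need $a<b$.

\begin{lemma}\label{le:in}
  There is a slide $V_1\to X_1$.
\end{lemma}
\begin{proof}
  Since $|u|\le h\le cr$ on both sets, we can use the coordinates
  $(x,u,p)$. In them $V_1$ and $X_1$ are the graphs of
  $$u=\frac{x^a}{|p|^{b-1}}\qquad\text{and}\qquad u=\psi(x)$$
  over the same set $\{(x,p)\in\C\times B:|x|\le|p|^q\}$. (Both
  functions are bounded by $h$ there, so their graphs stay in the
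  range of the coordinates and are continuous at $0$.) Match the
  points with the same $(x,p)$. This homeomorphism preserves $r=|p|$
  and fixes $\Sigma$, where the two functions agree.

  On $X_1$ we have $|du|\le a|dx|$, and on $V_1$ we have
  $$|du|\le a\frac{|x|^{a-1}}{h^{a-1}}|dx|+(b-1)\frac{|u|}{r}|dr|
  \le a|dx|+(b-1)c\,|dp|\,.$$
  So by \eqref{eq:tube} the length element on both sets is
  $\asymp|dx|+|dp|$, and $(x,p)$ is preserved.
\end{proof}

The two slides agree on $\Sigma=V_0\cap V_1=X_0\cap X_1$, so they
define a homeomorphism $\Phi\colon V\to X$. Let $K\ge1$ bound the
length distortion of both, and let $\gamma$ be a path in $V$
parametrized by arc length. We claim that
$$|\Phi\gamma(t)-\Phi\gamma(s)|\le K(t-s)\qquad\text{for } s<t\,.$$
If $\gamma$ misses $\Sigma$ on the open interval $(s,t)$, it stays in
one piece and avoids $0$ there, so the claim follows from the lemmas
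and continuity. Otherwise let $s'\le t'$ be the first and last times
in $[s,t]$ at which $\gamma$ lies in $\Sigma$. The previous case
applies to $[s,s']$ and $[t',t]$. Since $\Phi$ fixes $\Sigma$, we also
have $|\Phi\gamma(t')-\Phi\gamma(s')|\le t'-s'$, and adding the three
estimates gives the claim. Thus $\Phi$ multiplies lengths by at most
$K$. The same argument applies to $\Phi^{-1}$, so $\Phi$ is
bi-Lipschitz for the inner metrics.

It remains to recognize $X$ as the metric cone on the link of $V$. Let
$M:=V\cap\{r=\epsilon\}$ and $L:=X\cap\{r=\epsilon\}$. The flow
$(x,w)\mapsto(e^{bs}x,e^{as}w)$ carries the smooth manifold $M$
diffeomorphically onto the usual link of $V$. Since $\Phi$ preserves
$r$, it restricts to an inner bi-Lipschitz homeomorphism $M\to
L$. Finally, the points of $X$ are the $t\ell$ with $0\le t\le1$ and
$\ell\in L$. As $L$ is bounded and $t=r/\epsilon$ is a Lipschitz
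function on $X$, the identity $d(t\ell)=\ell\,dt+t\,d\ell$ gives
$$|d(t\ell)|\asymp|dt|+t|d\ell|\,.$$
So $X$ is bi-Lipschitz equivalent to the metric cone on $L$, and hence
to the metric cone on $M$. This proves Theorem \ref{th:2}, and with it
Theorem \ref{th:1}.\qed

\section{Brieskorn hypersurfaces in higher dimensions}
Consider the hypersurface
$$x_0^{a_0}+x_1^{a_1}+\dots+x_n^{a_n}=0\,,\qquad
2\le a_0\le a_1\le\dots\le a_n\,,\quad n\ge2\,.$$
Kerner and Mendes \cite{KM1} construct fast cycles on it, which
obstruct metric conicalness, unless its $n$ lowest weights coincide,
that is, unless $a_1=\dots=a_n$. Theorem \ref{th:2} settles the
remaining case.
\begin{corollary}
  If $a_1=\dots=a_n$, this hypersurface is metrically conical at $0$.
\end{corollary}
\begin{proof}
  If $a_0=a_1$ it is already a straight cone. Otherwise apply Theorem
  \ref{th:2} with $f=-(x_1^{a_1}+\dots+x_n^{a_1})$.
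\end{proof}

\begin{thebibliography}{9}
\bibitem{BF08} L. Birbrair and A. Fernandes, Inner metric geometry of
  complex algebraic surfaces with isolated singularities. Comm. Pure
  Appl. Math. {\bf61} (2008), 1483--1494.
\bibitem{BFN08} L. Birbrair, A. Fernandes and W. D. Neumann,
  Bi-Lipschitz geometry of weighted homogeneous surface
  singularities. Math. Ann. {\bf342} (2008), 139--144.
\bibitem{BFN09} L. Birbrair, A. Fernandes and W. D. Neumann,
  Bi-Lipschitz geometry of complex surface singularities.
  Geom. Dedicata {\bf139} (2009); arXiv:0804.0194.
\bibitem{BNP} L. Birbrair, W. D. Neumann and A. Pichon, The thick-thin
  decomposition and the bilipschitz classification of normal surface
  singularities. Acta Math. {\bf212} (2014), 199--256.
\bibitem{KM1} D. Kerner and R. Mendes, Fast vanishing cycles on
  perturbations of complex weighted-homogeneous complete intersection
  germs. arXiv:2311.13423.
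\bibitem{KM2} D. Kerner and R. Mendes, Detecting fast vanishing loops
  in complex-analytic germs (and detecting germs that are inner
  metrically conical). arXiv:2404.16968.
\bibitem{valette} G. Valette, The link of the germ of a semi-algebraic
  metric space. Proc. Amer. Math. Soc. {\bf135} (2007), 3083--3090.
\end{thebibliography}
\end{document}
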